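# The Bendory–Edidin conjecture on crystallographic phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendory and Edidin conjectured that a generic real signal on $\mathbb Z_N$ with $K\le N/2$ nonzero entries is determined by its Fourier magnitudes whenever its support has more than $K$ differences up to sign. We prove the conjecture for every prime $N$ and disprove it for every composite $N\ge 15$. We then show that, in every finite abelian group of bounded rank, its conclusion holds for random supports up to the sharp density $1/2$.

## 1. Introduction

Let $G$ be a finite abelian group of order $N$, and let $\Gamma$ be the group of permutations $g\mapsto c\pm g$ of $G$. Crystallographic phase retrieval asks to recover a sparse $x\in\mathbb R^G$ from $|\hat x|$. The signals $\pm\gamma x$, $\gamma\in\Gamma$, all give the same data.

Call a set $S\subset G$ of size $K$ **determining** if the following holds for all $x\in\mathbb R^S$ outside a proper algebraic subset:

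> every $y\in\mathbb R^G$ with at most $K$ nonzero entries and $|\hat y|=|\hat x|$ equals $\pm\gamma x$ for some $\gamma\in\Gamma$.

The support of $y$ is not prescribed. Let $\nu(S)$ be the number of classes $\{g,-g\}$ in $S-S$, including $\{0\}$.

**Conjecture** (Bendory–Edidin [1, 2]). *If $S\subset\mathbb Z_N$, $|S|\le N/2$ and $\nu(S)>|S|$, then $S$ is determining.*

### Previous results

- Bendory and Edidin verified small cases by computer algebra, and showed that uniqueness fails for arithmetic progressions [1].
- Edidin and Suresh [5] proved uniqueness for $K\le N/2$ for sparsity in a *generic* basis. This does not cover the standard basis.
- Ghosh and Rigollet [6] treated collision-free supports, which have size $O(\sqrt N)$. They also proved *local* uniqueness among *symmetric* signals for sparsity up to $N/\log^5N$.
- Zhang and Zhang [9] proved generic *local* uniqueness and stability on a *known* random support of size $O(N^{1-\varepsilon})$. They obtain global results for nonnegative signals on known supports of size $O(\sqrt N)$.

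### New results

**Theorem A.** *The conjecture is true for every prime $N$.*

By the Cauchy–Davenport and Vosper theorems, this covers every set of size at most $N/2$ that is not an arithmetic progression.

**Theorem B.** *The conjecture is false for every composite $N\ge15$.*

**Theorem C.** *Fix $r\ge1$ and $\varepsilon>0$. Let $G$ be a product of at most $r$ cyclic groups. Let $S$ contain each element of $G$ independently with probability $\rho$, where $N^{\varepsilon-1}\le\rho\le\frac12-\varepsilon$. Then $S$ is determining with probability $1-o(1)$ as $N\to\infty$, uniformly in $G$ and $\rho$.*

The constant $1/2$ is sharp. There are at most $(N+2^r)/2$ distinct measurements, so on any larger support a generic signal shares its data with a continuum of others. Theorem C includes three-dimensional crystallographic grids of any side lengths. We consider only real signals, and we do not classify the exceptional supports for composite $N$.

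### Method

We start from the idea of Boutin and Kemper [3] for unlabeled distances. If a generic object shares its measurements with an object of another combinatorial type, then the two types satisfy the same algebraic relations among their measurements. One then shows that the relations determine the type. Here the type is the support, and the relations define the variety of autocorrelations. Section 5 also adapts the stress matrices of Connelly [4] and the mod 2 degree argument of Gortler, Healy and Thurston [7].

## 2. The basic reduction

For $x\in\mathbb C^G$ put $\tilde x(g)=x(-g)$ and $\hat x(\chi)=\sum_g x(g)\chi(g)$. Define
$$q(x)=x*\tilde x,\qquad B(x,u)=dq_x(u)=x*\tilde u+u*\tilde x .$$
Then $\widehat{q(x)}(\chi)=\hat x(\chi)\hat x(\bar\chi)$, which is $|\hat x(\chi)|^2$ for real $x$. Write $\delta_g$ for the point mass at $g$, and $L_S=\mathbb C^S\subset\mathbb C^G$. For $|T|=|S|=K$, let
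$$Z_{S,T}=\{(x,y)\in L_S\times L_T: q(x)=q(y)\}.$$

The irreducible components of $Z_{S,T}$ are cones. Call one *dominant* if its projection to $L_S$ is dense. As $T$ varies, the finitely many other components project into a proper algebraic subset of $L_S$. Hence **$S$ is determining if, for every $T$, each dominant component lies in the graph of some $\pm\gamma$.**

## 3. Proof of Theorem A

Let $G=\mathbb F_p$ and $\nu(S)>K$. This forces $K\ge3$ and $p\ge2K+1$. Put $\zeta=e^{2\pi i/p}$ and $\varpi=\zeta-1$, so that $\mathbb Z[\zeta]/(\varpi)=\mathbb F_p$. Let $\Delta$ denote the Vandermonde product.

We need Chebotarëv's classical theorem together with its leading term.

**Lemma 1.** *For distinct $k_1,\dots,k_K$ and distinct $s_1,\dots,s_K$ in $\mathbb F_p$,*
$$\varpi^{-\binom K2}\det(\zeta^{k_is_j})\equiv\frac{\Delta(k)\Delta(s)}{\prod_{n<K}n!}\not\equiv0\pmod\varpi .$$

*Proof.* Expand $\zeta^{ks}=\sum_n\binom kn(\zeta^s-1)^n$ and apply Cauchy–Binet. The term with exponents $n_1<\dots<n_K$ is divisible by $\varpi^{\sum n_i}$. The term with exponents $0,\dots,K-1$ gives the formula. ∎

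So a nonzero $y\in L_T$ has at most $K-1$ Fourier zeros, whereas $q(y)=0$ requires at least $(p+1)/2$. The homogeneous map $q|_{L_T}$ therefore vanishes only at $0$, and is a finite morphism.

The main step is to show that it has no ramification divisor.

**Lemma 2.** *If $|T|=K$ and $T$ is not an arithmetic progression, then*
$$R_T=\{y\in L_T: B(y,\cdot)\text{ is not injective on }L_T\}$$
*has codimension at least two in $L_T$.*

*Proof.* The projectivization $\mathbb P(R_T)$ is defined by minors with integer coefficients. By upper semicontinuity of fibre dimension, it suffices to prove $\dim\mathbb P(R_T)\le K-3$ over $\mathbb F=\overline{\mathbb F}_p$. Translate $T$ so that its elements sum to $0$.

*Step 1: degeneration to polynomials.* In $\mathbb F[t]/(t^{2K+1})$ put $E(s)=\sum_{n\le2K}s^nt^n/n!$. Since $2K<p$, we have $E(s)E(s')=E(s+s')$. For each $\lambda\in\mathbb F$, the map $\delta_s\mapsto E(\lambda s)$ is thus a ring homomorphism. It takes reflection to $t\mapsto-t$.

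Let $P\in\mathbb F[X]$ be monic of degree $K$, and let $\deg f<K$. Define $f_{P,\lambda}=\sum_{n\le2K}c_nt^n/n!$ by two conditions:

- $f_{P,\lambda}\equiv f\pmod{t^K}$;
- $(c_n)$ satisfies the linear recurrence with characteristic polynomial $\lambda^KP(X/\lambda)$.

This is polynomial in $\lambda$, and $f_{P,0}=f$. If $\lambda\ne0$ and $P$ has distinct roots $s$, the $f_{P,\lambda}$ fill the span of the $E(\lambda s)$. Define bilinear forms
$$b_i^{P,\lambda}(f,g)=[t^{2i}]\,f_{P,\lambda}(t)\,g_{P,\lambda}(-t),\qquad 0\le i\le K.$$
At $\lambda=0$, the first $K$ of these are linearly independent and the last is zero.

Now take $P=\prod_{s\in T}(X-s)$. For $\lambda\neq0$, the homomorphism above identifies $\mathbb F^T$ with the space of polynomials $f$. Under this identification, $B=0$ implies that all $b_i^{P,\lambda}$ vanish.

*Step 2: an extra equation in the limit.* Put
$$P^*=\prod_{i=0}^{K-1}\Bigl(X-\bigl(i-\tfrac{K-1}2\bigr)d\Bigr).$$
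Its $X^{K-1}$ coefficient is $0$, and its $X^{K-2}$ coefficient is $-d^2K(K^2-1)/24$. Choose $d\in\mathbb F$ so that the latter agrees with that of $P$. Since $T$ is not a progression,
$$P-P^*=-cX^{K-j}+\text{lower terms},\qquad c\ne0,\quad 3\le j\le K.$$

The $K+1$ forms $b_i^{P^*,\lambda}$ are linearly dependent for every $\lambda$. Indeed, if $\lambda d\ne0$, the even parts of the relevant products lie in the span of the $K$ elements $E(i\lambda d)+E(-i\lambda d)$, $0\le i<K$. If $\lambda d=0$, the last form is zero. By Cramer's rule,
$$b_K^{P^*,\lambda}=\sum_{i<K}r_i(\lambda)\,b_i^{P^*,\lambda},$$
where the $r_i$ are rational functions that are regular and vanish at $0$.

Put $w(a)=a!/(a+j)!$. Subtract the recurrences for $P$ and $P^*$. By induction on $n\ge K$, the two values of $c_n$ differ by $c\lambda^j\,(c_{n-j}|_{\lambda=0})+O(\lambda^{j+1})$. That is,
$$(t^a)_{P,\lambda}-(t^a)_{P^*,\lambda}=c\lambda^j\,\mathbf 1_{a+j\ge K}\,w(a)\,t^{a+j}+O(\lambda^{j+1}).$$
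Consequently the form
$$\beta^\lambda=c^{-1}\lambda^{-j}\Bigl(b_K^{P,\lambda}-\sum_{i<K}r_i(\lambda)\,b_i^{P,\lambda}\Bigr)$$
is regular at $\lambda=0$. Its value there is the symmetric form
$$\beta(t^a,t^b)=\begin{cases}(-1)^bw(a)+(-1)^aw(b)&\text{if }a+b+j=2K,\\0&\text{otherwise.}\end{cases}$$

Apply semicontinuity again, to the equations $b_0^{P,\lambda}=\dots=b_{K-1}^{P,\lambda}=\beta^\lambda=0$. It now suffices to show that
$$\{[f]:\ \exists\, g\ne0\text{ with }f(t)g(-t)\text{ odd and }\beta(f,g)=0\}\tag{1}$$
has dimension at most $K-3$.

*Step 3: the limit.* Suppose $f(t)g(-t)$ is odd. Write $f=hf_1$ and $g=hg_1$ with $f_1,g_1$ coprime. From $f_1(t)g_1(-t)=-f_1(-t)g_1(t)$ we see that $f_1$ divides $f_1(-t)$. So one of $f_1,g_1$ is even and the other is odd.

For $0\le e\le K-2$, let $X_e$ be the set of pairs $([hf_1],[hg_1])$ with $\deg h\le e$, $f_1$ even, $g_1$ odd, and $\deg f_1,\deg g_1\le K-1-e$. It is the image of a product of projective spaces, so it is irreducible of dimension at most $e+(K-e-2)=K-2$. Up to exchanging $f$ and $g$, every pair in (1) lies in some $X_e$.

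If $j$ is odd, put $m=K-(j+1)/2\le K-2$. The pair $t^m,\ t^{m+1}$, in some order, lies in every $X_e$: take $h=t^{\min(e,m)}$. On this pair,
$$\pm\beta=w(m)-w(m+1)=\frac{j\,m!}{(m+j+1)!}.$$

If $j$ is even, put $m=K-1-j/2\le K-3$. The pair $(1+t)t^m,\ (1+t)t^{m+1}$, in some order, lies in every $X_e$ with $e\ge1$: take $h=(1+t)t^{\min(e-1,m)}$. On this pair,
$$\pm\beta=w(m)-2w(m+1)+w(m+2)=\frac{j(j+1)\,m!}{(m+j+2)!}.$$

Both values are nonzero, since all their factors are positive integers below $p$. Thus $\dim(X_e\cap\{\beta=0\})\le K-3$, except possibly when $e=0$ and $j$ is even. In that case $K\ge4$, and each projection of $X_0$ has dimension at most $\lceil K/2\rceil-1\le K-3$. ∎

**Lemma 3.** *Every dominant component $Z$ of $Z_{S,T}$ is the graph of a linear isomorphism $\varphi:L_S\to L_T$.*

*Proof.* Both projections of $Z$ are finite. Hence $\dim Z=K$, both projections are onto, and $q(L_S)=q(L_T)$. Comparing supports gives $S-S=T-T$. So $\nu(T)>K$, and $T$ is not a progression.

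By Lemma 2, the image $\Sigma\subset L_S$ of $\{(x,y)\in Z:y\in R_T\}$ is closed of codimension at least two. Near any $y\notin R_T$, the map $q|_{L_T}$ is an embedding. Over $L_S\setminus\Sigma$, the projection therefore locally embeds $Z$ in $L_S$. As the dimensions agree, it is a local biholomorphism. Being finite, it is a covering.

The total space is connected, since $Z$ is irreducible, and $L_S\setminus\Sigma$ is simply connected. So the covering is the graph of a holomorphic map $\varphi$, which extends to $L_S$ by Hartogs' theorem. Since $Z$ is a cone, $\varphi$ is homogeneous of degree one, hence linear. ∎

It remains to identify $\varphi$. Index the characters by $k\in\mathbb F_p$. Unique factorization in the identity $\widehat{\varphi x}(k)\widehat{\varphi x}(-k)=\hat x(k)\hat x(-k)$ gives
$$\widehat{\varphi x}(k)=c_k\,\hat x(\sigma k),\qquad c_k\ne0,$$
for a permutation $\sigma$ preserving each set $\{k,-k\}$. After composing with a reflection, we may assume that $\sigma$ fixes $0,1,-1$.

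Write $[F]_T$ for the Fourier minor with ordered frequency set $F$ and position set $T$. Then $[F]_T\det\varphi=[\sigma F]_S\prod_{k\in F}c_k$. Given distinct $a,a',b,b'$, choose a set $F_0$ of $K-2$ further frequencies. The ratio
$$\frac{[F_0,a,b]_T\,[F_0,a',b']_T}{[F_0,a,b']_T\,[F_0,a',b]_T}$$
equals the corresponding ratio for $S$ and the permuted frequencies. By Lemma 1, it reduces modulo $\varpi$ to the cross-ratio $\frac{(b-a)(b'-a')}{(b'-a)(b-a')}$. Thus $\sigma$ preserves cross-ratios and fixes three points, so $\sigma$ is the identity.

Therefore $\varphi x=v*x$ for some $v\in\mathbb C^G$. Applying this to point masses gives $S+g=T$ for every $g\in\operatorname{supp}v$. Since $p$ is prime, there is only one such $g$. Finally, $q\circ\varphi=q$ forces $v=\pm\delta_g$. This proves Theorem A. ∎

## 4. Proof of Theorem B

A composite $N\ge15$ is either $mh$ with $m\ge3$ and $h\ge4$, or $2p$ with $p\ge11$ prime.

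**Case $N=mh$.** Let $H=m\mathbb Z_N$ and $S=\{0,m\}\cup(1+H)$. Then $K=h+2\le N/2$ and $\nu(S)=h+\lfloor h/2\rfloor+1>K$.

For generic real $x$, the restriction $x_0=x|_H$ is invertible in $\mathbb R[H]$. Put $v=\tilde x_0*x_0^{-1}$ and $y=v*x$. Since $v*\tilde v=\delta_0$, we have $q(y)=q(x)$. Also, $y$ is supported in $\{0,-m\}\cup(1+H)$, and $y|_H=\tilde x_0$.

If $y=\pm\gamma x$, then $\gamma$ preserves both $H$ and $1+H$. No reflection does this, because $m\ge3$. So $\gamma$ is a translation, necessarily by $-m$, and $|x(0)|=|x(m)|$. This fails for generic $x$.

**Case $N=2p$.** In $\mathbb Z_2\times\mathbb Z_p$ take $S=\mathbb Z_2\times\{\pm1,\pm2\}$. Then $K=8\le N/2$ and $\nu(S)=10$. Split $x=x^++x^-$ into its invariant and anti-invariant parts under translation by $(1,0)$. These parts have disjoint Fourier supports, so $y=\tilde x^++x^-$ is supported in $S$ and has $|\hat y|=|\hat x|$.

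The signals $\pm\gamma x$ supported in $S$ are $\pm x^+\pm x^-$ and $\pm\tilde x^+\pm\tilde x^-$. For generic $x$, none of them is $y$. ∎

## 5. A criterion in any group

Let $\mathcal E$ be the space of even functions on $G$. For $\omega\in\mathcal E$ define
$$\Omega_S(\omega)=(\omega(s-s'))_{s,s'\in S},\qquad D_S(\omega)=\det\Omega_S(\omega).$$
We have $\sum_g\omega(g)q(x)(g)=x^{\mathsf T}\Omega_S(\omega)x$. So the *stress space*
$$W_x=\{\omega\in\mathcal E:\Omega_S(\omega)x=0\}$$
is the annihilator of $dq_x(L_S)$.

**Proposition 4.** *The set $S$ is determining if the following three conditions hold.*

- **(P1)** *For generic $x\in L_S$, the map $dq_x$ is injective on $L_S$, and the common kernel of the matrices $\Omega_S(\omega)$, $\omega\in W_x$, is $\mathbb Cx$.*
- **(P2)** *$D_S$ is irreducible over $\mathbb C$.*
- **(P3)** *If $|T|=K$ and $D_T=D_S$, then $T\in\Gamma S$.*

*Proof.* Let $Z$ be a dominant component of $Z_{S,T}$. The variety $V=\overline{q(L_S)}$ has dimension $K$ and lies in $\overline{q(L_T)}$. So these two varieties are equal, and $Z$ also dominates $L_T$. At a generic $(x,y)\in Z$, both $dq_x(L_S)$ and $dq_y(L_T)$ are the tangent space of $V$. Hence
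$$\Omega_T(\omega)y=0\quad\text{for all }\omega\in W_x.\tag2$$
When $T=S$, condition (P1) gives $y=\pm x$. Thus
$$q^{-1}(q(x))\cap L_S=\{\pm x\}\quad\text{for generic }x.\tag3$$

Over the open set where $dq_x$ is injective, the spaces $W_x$ form a vector bundle. It is defined over $\mathbb R$ and has total dimension $\dim\mathcal E$. Let $\mathcal Y\subset\mathcal E$ be the closure of its image, and let $k\ge1$ be the generic corank of $\Omega_S$ on $\mathcal Y$. The fibre over $\omega$ is open in $\ker\Omega_S(\omega)$, so $\mathcal Y$ has codimension $k$.

We show that $k=1$, following [7]. Choose a generic real point $(x,\omega)$ of the bundle, scaled so that $\|x\|=1$. Near $\omega$, the variety $\mathcal Y$ is smooth and $\Omega_S$ has constant rank on it. Any $u\in\ker\Omega_S(\omega)$ therefore extends to a local field of kernel vectors. Differentiating gives $u^{\mathsf T}\Omega_S(\omega')u=0$ for all $\omega'\in T_\omega\mathcal Y$.

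Hence $q$ maps the real unit vectors of $\ker\Omega_S(\omega)$, modulo sign, into $\{a\in(T_\omega\mathcal Y)^\perp:a(0)=1\}$. This is a smooth map $\mathbb{RP}^{k-1}\to\mathbb R^{k-1}$. By (3) and (P1), $q(x)$ is a regular value with exactly one preimage. If $k\ge2$, the map is not onto and so has mod 2 degree zero, a contradiction.

So $\mathcal Y$ is a hypersurface, and (P2) gives $\mathcal Y=\{D_S=0\}$. By (2), $D_T$ vanishes on $\mathcal Y$, so $D_S$ divides $D_T$. Both have degree $K$ and value $1$ at $\delta_0$, so they are equal. Now (P3) gives $T=\gamma S$, and (3) gives $y=\pm\gamma x$. ∎

## 6. Proof of Theorem C

We verify (P1)–(P3) with high probability. Write $\Omega=\Omega_S$ and $s=\widehat{1_S}$. Implied constants may depend on $r$ and $\varepsilon$. An equation $ng=c$ has at most $n^r$ solutions $g\in G$.

We use one concentration estimate. Let $X$ be a sum of indicators with $\mathbb EX=O(\rho N)$. Suppose each indicator depends on $O(1)$ of the events $g\in S$, and each such event affects $O(1)$ indicators. Split the sum into $O(1)$ independent families and apply Bernstein's inequality. This gives
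$$|X-\mathbb EX|=O(\sqrt{\rho N\log N})=o(\rho N)\quad\text{with probability at least }1-N^{-10}.\tag4$$
In particular, we may assume $K\sim\rho N$ and $K\le N/2$. By Bernstein's inequality we may also assume
$$|s(\chi)|=O(\sqrt{K\log N})\quad\text{for all }\chi\ne1.\tag5$$

### 6.1 Condition (P1)

Put $F(x,v,\omega)=x^{\mathsf T}\Omega(\omega)v$. Call a pair of subspaces $\Theta\subset L_S$, $W\subset\mathcal E$ *good* if, for some $x\in L_S$:

- the map $W\to\Theta^*$, $\omega\mapsto F(x,\cdot,\omega)$, is onto; and
- the matrices $\Omega(\omega)$, for $\omega$ in the kernel of this map, have a common kernel of dimension at most one.

Such $x$ form a Zariski open set, so (P1) holds if $(L_S,\mathcal E)$ is good. Goodness is preserved by shrinking $\Theta$ or enlarging $W$.

The *pivot at $b\in S$* replaces $(\Theta,W)$ by
$$\Theta'=\{v\in\Theta:F(\delta_b,v,W)=0\},\qquad W'=\{\omega\in W:F(\delta_b,\Theta,\omega)=0\}.$$

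**Lemma 5.** *If $(\Theta',W')$ is good, then so is $(\Theta,W)$.*

*Proof.* Let $x$ work for $(\Theta',W')$. The form $F(\delta_b,\cdot,\cdot)$ is a perfect pairing between complements of $\Theta'$ and $W'$. In suitable bases, the map $W\to\Theta^*$ at $\delta_b+\tau x$ is therefore
$$\begin{pmatrix}I+\tau A_1&\tau A_2\\\tau A_3&\tau A_4\end{pmatrix},$$
where $A_4:W'\to\Theta'^*$ is the map at $x$. Divide the second row by $\tau$ and let $\tau\to0$. The limit is onto, with kernel $0\oplus\ker A_4$. Both requirements therefore hold for small $\tau\ne0$. ∎

Write $e_g=\delta_g+\delta_{-g}$, so that
$$F(\delta_b,v,e_g)=v(b+g)+v(b-g).\tag6$$
Let $\mathcal E(R)$ denote the even functions supported in $R$. Call $g$ a *witness* for $t\in G$ if $t+g\in S$ and $t+2g\notin S$. Put $\kappa=4+2^r$.

**Lemma 6.** *Let $Y\subset S\setminus\{0\}$ and $R=-R$. If every $t\in S\setminus\{0\}$ has more than $\kappa|Y|$ witnesses in $R$, then $(L_Y,\mathcal E(R))$ is good.*

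*Proof.* We use induction on $|Y|$. If $g$ is a witness for $t$, then $(\Omega(e_g)u)(t+g)=u(t)$ for all $u\in L_S$. So when $Y=\emptyset$, the common kernel lies in $\mathbb C\delta_0$.

Suppose $Y\ne\emptyset$. For $b\in S$, call a class $\{\pm g\}\subset R$ *single* if exactly one of $b+g,b-g$ lies in $Y$, and *double* if both do. Each witness $g$ for $t\in Y$ gives a single class at $b=t+g$. Summed over $b$, there are thus more than $\kappa|Y|^2$ single classes. There are at most $2^r|Y|^2$ double classes in total. So some $b$ has $n\ge1$ single classes and fewer than $n$ double ones.

Delete the double classes from $R$ and pivot at $b$. By (6), the pivot removes the $n$ single classes from $R$ and $n$ points from $Y$. In all, at most $4n$ elements of $R$ are lost, so the hypothesis persists. Induction and Lemma 5 finish the proof. ∎

Put $A=S\cap(-S)$ and $C=G\setminus(S\cup-S)$. If $0\in S$, the pivot at $0$ takes $(L_S,\mathcal E)$ to
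$$\bigl(\{\text{odd functions supported in }A\},\ \mathcal E(C)\bigr).\tag7$$
By (4) and a union bound, the counting estimates below hold simultaneously for all translates of $S$. We may therefore choose the origin afterwards. Put $\rho_0=1/(10\kappa)$.

**Case $\rho\le\rho_0$.** Fix $t\ne0$. For all but $O(1)$ values of $g$, the points $g,-g,t+g,t+2g$ are distinct. So $t$ has $(1+o(1))\rho(1-\rho)^3N\ge\rho N/2$ witnesses in $C$. Also $|A|\le(\rho^2+o(\rho))N$. Choose the origin in $S$. Lemma 6, with $Y=A\setminus\{0\}$ and $R=C$, shows that (7) is good.

**Case $\rho_0\le\rho\le\frac12-\varepsilon$.** We first pivot along a progression. We will choose a large constant $\ell$, and then a much larger constant $M$ divisible by $3$.

*Blocks.* Fix $a\in G$ of order at least $N^{1/r}$. Choose blocks $I=\{g+a,\dots,g+Ma\}$ such that all the sets $I$ and $-I$ are pairwise disjoint and cover all but $o(N)$ points. To do so, pair each coset of $\langle a\rangle$ with its negative. A self-paired coset splits, apart from at most two points, into two arcs exchanged by negation. Cutting into blocks then loses $O(M)$ points per coset.

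Identify each block with $\{1,\dots,M\}$. Its *core* is $\{\ell+1,\dots,M-\ell\}$. Give a site charge $+1$ if it lies in $A$, charge $-1$ if it lies in both $C$ and the core, and charge $0$ otherwise. Core charges are independent. They equal $+1$ with probability $\rho^2$ and $-1$ with probability $(1-\rho)^2$, so their mean is at most $-2\varepsilon$.

A site $g$ of charge $-1$ is *safe* if all intervals $(g,n]$ and $[n,g)$ in its block have total charge at most $0$. A site is *bad* if it is among the last $\ell$ sites of its block, or lies in a subinterval of the block with positive total charge and length greater than $\ell$.

Let $R$ consist of the safe sites and their negatives. Let $Y$ consist of those $t\in A\setminus\{0\}$ for which $t$ or $-t$ is bad, or $t$ lies in none of the sets $\pm I$.

**Lemma 7.** *If $0,a,\dots,\ell a\in S$ and $(L_Y,\mathcal E(R))$ is good, then (7) is good.*

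*Proof.* In (7), shrink $W$ to the span of the $e_g$ with $g$ of charge $-1$. Then pivot at $a,2a,\dots,\ell a$ in turn.

Represent odd or even functions on $I\cup-I$ by their restrictions to $I$. By (6), the pairing at $ia$ splits over the blocks. On one block it is
$$\sum_n\omega(n)\bigl(v(n+i)-v(n-i)\bigr).\tag8$$
Functions supported outside all the sets $\pm I$ pair to zero.

We claim that after pivot $i$, each block contains disjoint intervals, called *particles*, with these properties:

1. Each particle has total charge $\pm1$. Each gap between consecutive particles, or at an end of the block, has total charge $0$.
2. Each particle supports a function that is nonzero at both its endpoints. The functions of the positive particles form a basis of this block's part of $\Theta$. Those of the negative particles do the same for $W$.
3. Particles of opposite sign are at distance greater than $i$.

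For $i=0$, take the charged sites. At pivot $i\ge1$, two opposite particles pair nontrivially under (8) exactly when their distance is $i$. They are then consecutive, since a particle between them would violate property 3 for $i-1$.

The pairing thus splits into chains of consecutive particles of alternating sign. Each chain has a bidiagonal matrix with nonzero entries on both diagonals.

- A chain with an even number of particles has an invertible matrix and total charge $0$. It disappears.
- A chain with an odd number leaves one kernel vector, a combination of its majority-sign functions with all coefficients nonzero. Its convex hull becomes a new particle.

Properties 1–3 are preserved, which proves the claim.

A safe site never has a positive neighbouring particle, because that particle and the intervening gap would have total charge $1$. So it remains a particle throughout, and the final $W$ contains $\mathcal E(R)$.

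Take a final positive particle. Extend it to the right until just before the next negative particle, or to the end of the block if there is none. The resulting interval has positive charge. It has length greater than $\ell$ or reaches the end of the block. So all sites of the particle are bad, and the final $\Theta$ lies in $L_Y$. Lemma 5 completes the proof. ∎

*There are few bad sites.* Consider a bad site at distance at least $2\ell/\varepsilon$ from the complement of the core. Intersecting its interval with the core gives an interval of some length $m>\ell$ and charge at least $-\varepsilon m$. By Hoeffding's inequality, the expected proportion of bad sites is at most
$$\sum_{m>\ell}m\,e^{-\varepsilon^2m/2}+O(\ell/M).\tag9$$

*There are many safe witnesses.* Fix $t\ne0$, and let $g$ lie in the middle third of a block $I$. Discard the $O(M)$ values of $g$ in $G$ for which $t+2g\in I\cup-I$ or $t+g\in-I$. At least $N/7$ values remain.

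Require $\pm g\notin S$, $t+g\in S$ and $t+2g\notin S$. If $t+g\in I$, also require $-(t+g)\notin S$, so that this site has charge $0$. These requirements have probability at least $\rho/16$, and they do not affect the distribution of the other charges in $I$.

The partial sums of core charges to the right of $g$ form a random walk. It reaches $+1$ with probability at most $\rho^2/(1-\rho)^2\le1-2\varepsilon$. For $M$ large, it ends above $-\ell$ with probability at most $\varepsilon$. If neither happens, every interval $(g,n]$ in the block has charge at most $0$. The same holds independently on the left. So $g$ is a safe witness for $t$ with probability at least $\varepsilon^2\rho_0/16$.

By (4), every $t\ne0$ has at least $\varepsilon^2\rho_0N/120$ witnesses in $R$. This bound is independent of $\ell$ and $M$. By (9) and (4), we can choose $\ell$ and then $M$ so that it exceeds $\kappa|Y|$.

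Finally, $G$ contains at least $N/(2\ell+2)$ disjoint translates of $\{0,a,\dots,\ell a\}$. With high probability one of them lies in $S$, and we put the origin at its first point. Lemmas 5–7 now give (P1).

### 6.2 Condition (P2)

Call a character $\chi$ *exceptional* if it has order at most $4$ or if $s(\chi)^2\,\overline{s(\chi^2)}\in\mathbb R$. Only $O(1)$ characters have order at most $4$.

For the others, orthogonality of characters and the Lindeberg central limit theorem apply. They show that $(s(\chi),s(\chi^2))/\sqrt{\rho(1-\rho)N}$ tends in law to a pair of independent standard complex Gaussians, uniformly in $\chi$. The exceptional condition defines a closed cone of measure zero. So the number $n_0$ of exceptional characters has expectation $o(N)$.

Also, $m_4=\sum_{\psi\ne1}|s(\psi)|^4$ has expectation $O(N(\rho N)^2)$. By Markov's inequality, with high probability
$$n_0\,m_4=o(N^2K^2).\tag{10}$$

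Suppose $D_S$ is reducible. Let $\mathbf 1\in\mathcal E$ be the constant function. Since $\Omega(\mathbf 1)$ has rank one, $D_S(\omega+t\mathbf 1)$ has degree at most one in $t$. So some factor $Q$ of degree $m\ge1$ satisfies $Q(\omega+t\mathbf 1)=Q(\omega)$. It is homogeneous, and we normalize it by $Q(\delta_0)=1$.

The roots of $z\mapsto Q(z\delta_0-\omega)$ are $m$ of the eigenvalues of $\Omega(\omega)$. Their sum $\tau(\omega)$ is linear in $\omega$, with $\tau(\delta_0)=m$ and $\tau(\mathbf 1)=0$.

For real $x$ we have $x^{\mathsf T}\Omega(\operatorname{Re}\chi)x=|\hat x(\chi)|^2$, so $\tau(\operatorname{Re}\chi)\ge0$. Let
$$\mathcal X=\{\chi:\tau(\operatorname{Re}\chi)>0\},\qquad \omega'=\sum_{\psi\notin\mathcal X}\operatorname{Re}\psi .$$
The set $\mathcal X$ omits the trivial character. It is nonempty because $\sum_\chi\chi=N\delta_0$.

Fix $\chi\in\mathcal X$. By Rellich's theorem [8], the real symmetric matrices $\Omega(\operatorname{Re}\chi+t\omega')$ have eigenvalues $\lambda_i(t)$ and orthonormal eigenvectors $x_i(t)$ that are analytic in $t\in\mathbb R$. Moreover,
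$$\lambda_i'(t)=\sum_{\psi\notin\mathcal X}|\widehat{x_i(t)}(\psi)|^2\ge0 .$$
Some fixed set of $m$ indices gives the roots of $Q$ for uncountably many $t$, and hence for all $t$. The sum of these $m$ eigenvalues is the positive constant $\tau(\operatorname{Re}\chi)$. So each is constant, and one is positive.

We conclude that $\Omega(\operatorname{Re}\chi)$ has a real eigenvector $x$ with eigenvalue $\lambda>0$ and $\operatorname{supp}\hat x\subset\mathcal X$. It lies in the range of that matrix. After scaling,
$$x=\operatorname{Re}(c\chi)\,1_S,\quad|c|=1,\qquad \hat x(\psi)=\tfrac12\bigl(c\,s(\psi\chi)+\bar c\,s(\psi\bar\chi)\bigr),\tag{11}$$
where we take $c=1$ if $\chi$ is real.

Suppose $\chi$ is not real. By (5), $\|\operatorname{Re}(c'\chi)1_S\|^2=(\frac12+o(1))|c'|^2K$ for all $c'\in\mathbb C$. The eigenvalue equation therefore says $\overline{\hat x(\chi)}=\lambda c$, so $c^2s(\chi^2)$ is real. Also $\hat x(1)=0$, so $c\,s(\chi)$ is purely imaginary. Hence $\chi$ is exceptional. Real characters are exceptional by definition, so $|\mathcal X|\le n_0$.

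Now apply Parseval's identity, (5) and (11). The sum $\sum_{\psi\ne\chi,\bar\chi}|\hat x(\psi)|^2$ equals $NK-K^2$ if $\chi$ is real, and $\frac12(NK-K^2)+o(NK)$ otherwise. In both cases it is at least $NK/5$. The corresponding sum of fourth powers is at most $m_4$, by (11). Cauchy–Schwarz gives
$$N^2K^2/25\le|\mathcal X|\,m_4\le n_0\,m_4,$$
contradicting (10). This proves (P2).

### 6.3 Condition (P3)

Put $\sigma^2=K(1-K/N)$ and $f=(1_S-K/N)/\sigma$, a unit vector. Set $\Lambda=\log^2N$ and $\mu=K^{-1/2}\log N$. Apply (4) to each $|S\cap\gamma S|$, and use (5) with Parseval's identity. With high probability,
$$|\langle\gamma f,f\rangle|\le\mu\quad(\gamma\ne1),\qquad \sum_{\gamma\in\Gamma}\langle\gamma f,u\rangle^2\le2\Lambda\|u\|^2\quad(u\in\mathbb R^G).\tag{12}$$

Suppose $D_T=D_S$, and put $f'=(1_T-K/N)/\sigma$. Since $\Omega(\delta_0)$ is the identity, $D_S$ determines the characteristic polynomial of every $\Omega(\omega)$. It therefore determines $\operatorname{tr}\Omega(\omega)^3$. By polarization it determines $\operatorname{tr}\Omega(\omega_1)\Omega(\omega_2)\Omega(\omega_3)$, which is symmetric in its three arguments.

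This trilinear form counts the ordered triples in $S$ with prescribed pairwise differences up to sign. Those differences determine the $\Gamma$-orbit of a triple. Indeed, the only case to check is $(0,a,b)$ against $(0,a,-b)$. If $a+b=\pm(a-b)$, then $2a=0$ or $2b=0$, and the two triples lie in one orbit.

Thus $\sum_\gamma(\gamma1_S)^{\otimes3}=\sum_\gamma(\gamma1_T)^{\otimes3}$. Projecting each factor onto the functions of mean zero gives
$$\sum_\gamma(\gamma f)^{\otimes3}=\sum_\gamma(\gamma f')^{\otimes3}.\tag{13}$$

*Step 1: $T$ is close to an image of $S$.* Put $b_\gamma=\langle f',\gamma f\rangle$ and $\eta=\Lambda\mu^{1/3}$. Pairing (13) with $f^{\otimes3}$ and using (12) gives $\sum b_\gamma^3\ge1-2\eta$.

The terms with $|b_\gamma|<\mu^{1/3}$ contribute at most $2\eta$. There are at most $2\Lambda\mu^{-2/3}$ other terms. The Gram matrix of their vectors $\gamma f$ has norm at most $1+2\eta$, so their $b_\gamma^2$ sum to at most $1+2\eta$. Therefore
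$$\max_\gamma b_\gamma\ge\frac{1-4\eta}{1+2\eta}\ge1-6\eta .$$
Replace $T$ by a suitable image under $\Gamma$, and put $e=f'-f$ and $\theta=\|e\|$. Then $\theta^2\le12\eta$. Since $K\ge N^\varepsilon/2$, we have $\Lambda(\mu+\theta)=o(1)$.

*Step 2: $T=S$.* Put $c_\gamma=\langle\gamma f,f\rangle$, $d_\gamma=\langle\gamma e,f\rangle$ and $h_\gamma=\langle\gamma e,e\rangle$. Pairing (13) with $f\otimes f\otimes e$ gives
$$\sum_\gamma\Bigl[(c_\gamma+d_\gamma)^2h_\gamma+(2c_\gamma+d_\gamma)\,d_\gamma\,d_{\gamma^{-1}}\Bigr]=0 .$$
At $\gamma=1$ we have $c_1=1$, $d_1=-\theta^2/2$ and $h_1=\theta^2$. That term is $(1+o(1))\theta^2$.

For the remaining terms, we have $|d_\gamma|\le\theta$, $|h_\gamma|\le\theta^2$ and $\sum d_\gamma^2\le2\Lambda\theta^2$. Since $e$ takes values in $\{0,\pm1/\sigma\}$, we also have $\sum|h_\gamma|\le2\|e\|_1^2\le2K\theta^4$. Their total is thus at most
$$4\mu^2K\theta^4+4\Lambda\theta^4+2\Lambda(2\mu+\theta)\theta^2=o(1)\,\theta^2$$
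in absolute value. Hence $\theta=0$ and $T=S$.

This proves (P3). Proposition 4 now gives Theorem C. ∎
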